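# The multiplicative Merino–Welsh inequality for 3-connected graphs and for graphs covered by triangles and triads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tau,\alpha,\alpha^*$ count the spanning trees, acyclic orientations and totally cyclic orientations of a connected loopless bridgeless graph. We prove that $\alpha\alpha^*\ge\tau^2$ whenever every two-element parallel or series class meets a triangle or a three-edge bond. This covers all simple 3-edge-connected graphs, all graphs in which every edge lies in a triangle, all subcubic graphs and all chordal multigraphs. We also prove $T_G(2.1,0)\,T_G(0,2.1)\ge T_G(1,1)^2$ for every loopless bridgeless graph. Both results are false for matroids.

## 1. Introduction

Graphs may have parallel edges. For a connected graph $G$ with Tutte polynomial $T_G$, we have $\tau(G)=T_G(1,1)$, $\alpha(G)=T_G(2,0)$ and $\alpha^*(G)=T_G(0,2)$. Merino and Welsh [MW] conjectured that $\max(\alpha,\alpha^*)\ge\tau$ if $G$ has no loops or bridges. Conde and Merino [CM] proposed the stronger inequality
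$$\alpha(G)\,\alpha^*(G)\ge\tau(G)^2. \tag{1}$$

**Previous results.** Inequality (1) is known for series-parallel graphs (Noble and Royle [NR]), graphs of pathwidth at most three (Ok [Ok]) and simple chordal graphs (Xu, Dong and Xu [XDX]). Váli [V] proved it for graphs with $n$ vertices and $m$ edges when $m\le1.21(n-1)$ or $m\ge5.62(n-1)$. Chen and Xie [CX1] treated joins. The weaker original inequality is also known for subcubic graphs and planar triangulations (Thomassen [T]), and when $m\le1.64(n-1)$ or $m\ge2.55(n-1)$ [V].

For matroids, (1) is false [BCCP]. Jackson [J] proved $T(x,0)T(0,x)\ge T(1,1)^2$ for $x=3$, and Csikvári [C] for $x=2.355$. Liu [L] showed that the optimal constant for matroids is $2.2266\ldots$; see also [CX2].

**New results.** Two edges are *in series* if they form a bond, that is, a minimal edge cut. A *triad* is a bond with three edges. A *pair* is a parallel class or a series class with exactly two elements. A pair is *exposed* if it is not a block and is disjoint from every triangle and every triad. Let $\nu(G)$ be the number of exposed pairs.

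**Theorem 1.** *Every connected loopless bridgeless graph $G$ satisfies*
$$\alpha(G)\,\alpha^*(G)\ge\left(\tfrac{20}{21}\right)^{\nu(G)}\tau(G)^2 .$$

**Corollary 2.** *A connected loopless bridgeless graph satisfies (1) in each of the following cases:*

1. *it is simple and 3-edge-connected (in particular, simple and 3-connected);*
2. *every edge lies in a triangle or a triad (in particular, it triangulates a surface);*
3. *its underlying simple graph is chordal;*
4. *its maximum degree is at most three.*

The main theorem of [XDX] is case 3 for simple graphs. For arbitrary graphs we go below the optimal matroid constant.

**Theorem 3.** *Every loopless bridgeless graph satisfies $T_G(2.1,0)\,T_G(0,2.1)\ge T_G(1,1)^2$.*

We do not prove (1) for all graphs.

**Method.** Deletion–contraction and the Cauchy–Schwarz inequality reduce (1) to graphs in which every edge has a parallel or series mate. This reduction is standard [J, NR, KMM], but it creates new pairs. In Sections 3–5 we show that each pair costs at most a factor $20/21$. In Section 6 we use the fact that a new pair can only come from a triangle or a triad, which improves the Cauchy–Schwarz step enough to pay for it.

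## 2. Preliminaries

We work with matroids that are graphic or cographic, a class closed under minors and duality. Such matroids are regular, so they are binary and have no Fano minor. Our terminology follows [Ox]. The definition of $\nu$ carries over, with components in place of blocks. Put
$$c=\tfrac{20}{21},\qquad \Pi=\alpha\alpha^*,\qquad R=\Pi/\tau^2 .$$
We have $\alpha^*(M)=\alpha(M^*)$ and
$$\alpha(M)=\sum_{S\subseteq E(M)}(-1)^{|S|-r(S)}. \tag{2}$$
This number is zero if $M$ has a loop and positive otherwise. It is unchanged by deleting a parallel copy of an element. For every non-loop $e$ we have $\alpha(M)=\alpha(M\backslash e)+\alpha(M/e)$.

A *line through $e$* is the closure of a triangle containing $e$. In a loopless binary matroid it consists of exactly three parallel classes. Contracting the class of $e$ merges the other two classes on each such line and changes no other parallel class. Let $t(e)$ be the number of lines through $e$, and let $t^*(e)$ be the corresponding number in the dual.

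In a binary matroid, a circuit and a cocircuit meet in an even number of elements. We also use the following facts.

* **(F1)** In a connected matroid with at least three elements, the nontrivial parallel and series classes are pairwise disjoint.
* **(F2)** If $t(e),t^*(e)\ge1$, then both are at most $2$. Indeed, a triad through $e$ contains a second element of each triangle through $e$, and dually.
* **(F3)** If a minor $M'$ of a binary matroid $M$ has no loops or coloops, then each triangle of $M$ contained in $E(M')$ is a triangle of $M'$. Indeed, its three vectors remain nonzero with sum zero. The same holds for triads.

**Lemma 4.** *Let $M$ be loopless and regular, let $e\in E(M)$, and put $t=t(e)$. Choose a triangle $\{e,f_i,g_i\}$ on each line through $e$. Then:*

*(a) $\alpha(M)\ge(2+\min(t,2))\,\alpha(M/e)$;*

*(b) a circuit through $e$ contains at most two of the elements $f_1,g_1,\dots,f_t,g_t$;*

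*(c) $\tau(M/e)/\tau(M)\le 2/(t+2)$.*

*Proof.* (a) Fix $s\le2$ lines through $e$, and let $Z$ be the flat spanned by them and $e$. We prove $\alpha(M)\ge(s+2)\alpha(M/e)$ by induction on $|E(M)|$, now allowing loops. If $M$ has a loop or $e$ has a parallel mate, the right side is zero. If some $f\notin Z$ exists, apply deletion–contraction at $f$ to both sides. Both minors restrict to $M|Z$, so induction applies.

Otherwise, after simplification, $M$ is a single element, a triangle, $K_4$ minus an edge (with $e$ in both triangles), or $K_4$. The values of $(\alpha(M),\alpha(M/e))$ are $(2,1)$, $(6,2)$, $(18,4)$ and $(24,6)$, respectively.

(b) A circuit containing $e,f_i,g_i$ equals that triangle. So a counterexample contains, say, $e,f_1,f_2,f_3$ and none of $g_1,g_2,g_3$. Contract its other elements. In a binary representation, $f_1,f_2,f_3$ become independent vectors with sum $e$, and $g_i=e+f_i$. These seven vectors form a Fano minor, a contradiction.

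(c) For each basis $B\ni e$ and each $i$, at least one of $B-e+f_i$ and $B-e+g_i$ is a basis. The added element lies in the fundamental circuit of $e$ with respect to the new basis. By (b), each basis avoiding $e$ arises at most twice. Hence $t\,\tau(M/e)\le2(\tau(M)-\tau(M/e))$. ∎

The case $t=0$ of (a) is known; see [KMM, CX2].

## 3. Comparison with independent sets

Let $N$ be a loopless matroid. For a vector $p$ of probabilities, let $S_p$ be the random set containing each element $e$ independently with probability $p_e$. Define
$$A(N;a)=\mathbb E\,(-1)^{|S_a|-r(S_a)},\qquad F(N;p)=\mathbb P(S_p\text{ is independent}),\qquad B(N;p)=\mathbb P(S_p\text{ is a basis}).$$
Call $(a,p)$ *admissible* if, for all $e$,
$$0<p_e<1,\qquad 0<a_e\le\min\left(\tfrac12,\tfrac34p_e\right).$$
In terms of the odds $u_e=a_e/(1-a_e)$ and $w_e=p_e/(1-p_e)$, the second condition says that $0<u_e\le1$ and
$$1-u_e\ge\frac{1-w_e/2}{1+w_e/4}.$$

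To *merge* two parallel elements $f,g$, replace them by one element with odds $u=u_f+u_g-u_fu_g$ and $w=w_f+w_g$. Call the result $N'$. Summing over the four states of $f,g$ gives
$$A(N)=(1-2a_fa_g)A(N'),\quad F(N)=(1-p_fp_g)F(N'),\quad B(N)=(1-p_fp_g)B(N'). \tag{3}$$
Merging preserves admissibility. Indeed, $1-u=(1-u_f)(1-u_g)\in[0,1)$, which suffices if $w\ge2$. If $w<2$, then
$$1-u\ge\frac{1-w/2+w_fw_g/4}{1+w/4+w_fw_g/16}\ge\frac{1-w/2}{1+w/4}.$$

For a parallel class $X$, put $A_X=A(N|X)$ and $F_X=F(N|X)$. Both equal $1$ when $|X|=1$. In general they are the products of the positive factors in (3) that arise when $X$ is merged into one element.

**Lemma 5.** *If $N$ is loopless and regular and $(a,p)$ is admissible, then*
$$A(N;a)\ge F(N;p)\prod_X\frac{A_X}{F_X},$$
*where $X$ runs over the parallel classes.*

*Proof.* We use induction on $|E(N)|$; the empty case is trivial. By (3), we may assume that $N$ is simple, and we must prove $A(N)\ge F(N)$. Choose an element $e$, and let $\{e,f_i,g_i\}$ be the triangles through it. Put
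$$F_0=F(N\backslash e),\qquad F_1=F(N/e),\qquad \gamma_i=\frac{p_{f_i}p_{g_i}}{1-p_{f_i}p_{g_i}}=\frac{w_{f_i}w_{g_i}}{1+w_{f_i}+w_{g_i}}.$$
We claim that
$$F_1\sum_i\gamma_i\le2(F_0-F_1). \tag{4}$$
Among the independent sets of $N\backslash e$, those not spanning $e$ have total probability $F_1$, and those spanning $e$ have total probability $F_0-F_1$.

Fix $i$, and group the sets $I$ of the first kind according to $I_0=I\setminus\{f_i,g_i\}$. Assign to each group a set $J$ of the second kind as follows.

* If $f_i\notin\operatorname{cl}(I_0+e)$, the group is $\{I_0,\,I_0+f_i,\,I_0+g_i\}$. Take $J=I_0+f_i+g_i$.
* Otherwise the group is $\{I_0\}$. At least one of $f_i,g_i$ is not spanned by $I_0$. Add such an element to $I_0$ to obtain $J$.

In both cases the probability of $J$ is at least $\gamma_i$ times that of the group. In the second case this uses $\gamma_i\le\min(w_{f_i},w_{g_i})$. For fixed $i$, different groups give different sets $J$. The fundamental circuit of $e$ in $J+e$ meets $\{f_i,g_i\}$, so by Lemma 4(b) each $J$ occurs for at most two indices $i$. This proves (4).

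The nontrivial parallel classes of $N/e$ are the sets $X=\{f_i,g_i\}$. Since $2a_{f_i}a_{g_i}\le\frac98p_{f_i}p_{g_i}$, each has $A_X/F_X\ge\max(0,1-\gamma_i/8)$. Induction and (4) give $A(N\backslash e)\ge F_0$ and
$$A(N/e)\ge F_1\Big(1-\tfrac18\sum_i\gamma_i\Big)\ge F_1-\tfrac14(F_0-F_1).$$
Since $\frac54a_e\le p_e$, we conclude that
$$A(N)=(1-a_e)A(N\backslash e)+a_eA(N/e)\ge F_0-\tfrac54a_e(F_0-F_1)\ge F_0-p_e(F_0-F_1)=F(N).\qquad∎$$

## 4. An upper bound for spanning trees

This is the only part of the proof that needs more than regularity. The bound is a weighted relative of McKay's bound for regular graphs [M]. Write $\mathrm e$ for Euler's number, and define
$$\beta(w)=\max_{\xi\ge0}\ \xi(\xi+2w)\exp(-2\xi/\mathrm e).$$

**Lemma 6.** *For a connected graph with positive edge weights $w_f$,*
$$\sum_{T\text{ spanning tree}}\ \prod_{f\in T}w_f\le\prod_f\beta(w_f).$$

*Proof.* Loops can be ignored because $\beta\ge1$. Let $L$ be the weighted Laplacian of any graph, and let $K$ be a diagonal matrix with positive diagonal. We prove by induction on the number of edges that
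$$\det(L+K)\le\exp(\operatorname{tr}K/\mathrm e)\prod_f\beta(w_f). \tag{5}$$
With no edges, this follows from $\kappa\le\exp(\kappa/\mathrm e)$.

Delete an edge $uv$ of weight $w$. Let $Q$ be the matrix $L+K$ of the smaller graph, and let $C$ be the corresponding right side of (5). Put
$$g=(Q^{-1})_{uv},\qquad a=(Q^{-1})_{uu}-g,\qquad b=(Q^{-1})_{vv}-g.$$
By the discrete maximum principle, each column of $Q^{-1}$ is nonnegative and is largest on the diagonal. Thus $a,b,g\ge0$. The matrix determinant lemma gives
$$\det(L+K)=(1+w(a+b))\det Q.$$

Let $\xi=\min(\mathrm e,1/a)$ and $\eta=\min(\mathrm e,1/b)$, where $1/0=\infty$. Add $s=\mathrm e-\xi$ to $Q_{uu}$ and $s'=\mathrm e-\eta$ to $Q_{vv}$. This multiplies $\det Q$ by
$$(1+s(a+g))(1+s'(b+g))-ss'g^2\ge(1+sa)(1+s'b)=\frac{\mathrm e^2}{\xi\eta}.$$
By induction, the new determinant is at most $C\exp((s+s')/\mathrm e)$. Hence $\det Q\le C\xi\eta\exp(-(\xi+\eta)/\mathrm e)$. Since $a\le1/\xi$ and $b\le1/\eta$,
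$$\det(L+K)\le C\big(\xi\eta+w(\xi+\eta)\big)\exp(-(\xi+\eta)/\mathrm e)\le C\beta(w).$$
The last step uses $\xi\eta\le((\xi+\eta)/2)^2$. This proves (5).

Now set one diagonal entry of $K$ equal to $\mathrm e$, let the others tend to zero, and apply the matrix-tree theorem. ∎

**Corollary 7.** *If $N$ is graphic or cographic and $j$ of its elements have odds $w_e\in[\frac12,2]$, then $B(N;p)\le(14/15)^j$.*

*Proof.* Duality inverts the odds, so we may assume that $N$ is graphic. By Lemma 6, $B(N;p)\le\prod_e\beta(w_e)/(1+w_e)$. Each factor is at most $1$, because both $\xi^2\exp(-2\xi/\mathrm e)$ and $2\xi\exp(-2\xi/\mathrm e)$ are at most $1$.

Differentiation gives
$$\beta(w)=\frac{\mathrm e+h}{2}\exp\Big(\frac{2w-h}{\mathrm e}\Big),\qquad h=\sqrt{\mathrm e^2+4w^2}.$$
Thus $\beta(\frac12)=1.397\ldots<1.4$ and $\beta(2)=2.77\ldots<2.8$. As a maximum of affine functions, $\beta$ is convex. Therefore $\beta(w)\le\frac{14}{15}(1+w)$ on $[\frac12,2]$. ∎

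## 5. When every element has a mate

**Proposition 8.** *Let $M$ be a connected graphic or cographic matroid with at least three elements. Suppose that every element lies in a nontrivial parallel or series class. If $M$ has $n_2$ pairs, then $R(M)\ge c^{n_2}$.*

*Proof.* By (F1), the nontrivial classes partition $E(M)$. Delete all but one element of each parallel class, and contract all but one element of each series class. The result is a connected matroid $N$, called the core in [KMM]. Each $i\in E(N)$ has a *type*, parallel or series, and a *size* $k_i\ge2$.

If $N$ has one element, of size $k$, then $R(M)=2(2^k-2)/k^2\ge1$. If $N$ has two elements, of sizes $k$ and $l$, they have different types, and
$$\Pi(M)=(2^{k+1}-2)(2^{l+1}-2)\ge(k^2+1)(l^2+1)\ge(kl+1)^2=\tau(M)^2.$$

Now assume $|E(N)|\ge3$. Set
$$(a_i,\,a_i^*,\,p_i)=\begin{cases}\left(\frac12,\ 2^{-k_i},\ \frac{k_i}{k_i+1}\right)&\text{for parallel type},\\[3pt] \left(2^{-k_i},\ \frac12,\ \frac1{k_i+1}\right)&\text{for series type}.\end{cases}$$
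Since $k_i\ge2$, both $(a,p)$ and $(a^*,1-p)$ are admissible.

In (2), the nonempty subsets of a parallel class act as a present element of $N$, with signs summing to $1$. The $2^k-1$ proper subsets of a series class of size $k$ act as an absent element, and the full class acts as a present one. Applying this to $M$ and $M^*$, and counting bases similarly, gives
$$\Pi(M)=A(N;a)\,A(N^*;a^*)\prod_i2^{k_i+1},\qquad \tau(M)=B(N;p)\prod_i(k_i+1).$$

By (F1), we can partition $E(N)$ into *bundles*: the nontrivial parallel classes of $N$, its nontrivial series classes, and the remaining singletons. For a series bundle, define $A_X$, $F_X$ and the odds in $N^*$, using $(a^*,1-p)$. Let $w_X$ be the sum of the odds $w_i$ in a bundle $X$.

Being independent is a decreasing event and being spanning is an increasing event. Harris's inequality [H] says that such events are negatively correlated under a product measure. Hence $F(N;p)F(N^*;1-p)\ge B(N;p)$. Applying Lemma 5 to $N$ and to $N^*$, we obtain
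$$A(N;a)\,A(N^*;a^*)\ge B(N;p)\prod_X\frac{A_X}{F_X}.$$
Merge each bundle using (3) or its dual, and then apply Corollary 7. This gives $B(N;p)\le\prod_X F_X/\theta_X$, where $\theta_X=15/14$ if $w_X\in[\frac12,2]$ and $\theta_X=1$ otherwise. Therefore
$$R(M)\ge\prod_X\theta_X\rho_X,\qquad\text{where}\quad \rho_X=\frac{A_X}{F_X^2}\prod_{i\in X}\lambda_{k_i},\quad \lambda_k=\frac{2^{k+1}}{(k+1)^2}.$$
Here $\lambda_2=8/9$, $\lambda_3=1$, and $\lambda_k\ge32/25$ for $k\ge4$.

It remains to show that $\theta_X\rho_X\ge c^j$ when $X$ has $j$ elements of size two. By duality, assume that $X$ is a singleton or a parallel bundle. It has at most one element of parallel type, since two such elements would come from the same class of $M$. List that element first, if it exists, and list the others by increasing size. Merge the elements in this order.

The first element, of size $k$, contributes the factor $\lambda_k$ to $\rho_X$. Consider a later element of size $k$, and let $q$ be the $p$-value of the merged earlier elements. By (3) and admissibility, this element contributes at least
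$$\lambda_k\,\varphi\Big(\frac q{k+1}\Big),\qquad\text{where}\quad\varphi(z)=\frac{1-9z/8}{(1-z)^2}.$$
The function $\varphi$ increases on $[0,\frac13]$, and $\varphi(0)=1$. So the contribution is at least $1$ if $k\ge3$. If $k=2$, our ordering ensures $q\ge\frac13$, and the contribution is at least $\frac89\varphi(\frac19)=\frac{63}{64}>c$.

We are therefore done unless the first element has size two. In that case $w_X\ge\frac12$. Since $\frac89\cdot\frac{15}{14}=c$, one extra factor $\frac{15}{14}$ suffices. If $w_X\le2$, it is supplied by $\theta_X$. If $w_X>2$, then $|X|\ge2$ and the last element has odds at most $\frac12$, so $q>\frac35$ at the last merge. According as its size is $2$, $3$ or larger, the last element contributes at least
$$\tfrac89\varphi(\tfrac15)=\tfrac{155}{144},\qquad \varphi(\tfrac3{20})=\tfrac{665}{578},\qquad\text{or}\qquad\tfrac{32}{25}.$$
All three numbers exceed $\frac{15}{14}$. ∎

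## 6. Proof of Theorem 1

We prove $R(M)\ge c^{\nu(M)}$ for every graphic or cographic matroid without loops or coloops. Let $M$ be a counterexample with fewest elements, and write $\nu=\nu(M)$. Both sides are invariant under duality and multiplicative over components, and $R(U_{1,2})=1$. So $M$ is connected and has at least three elements.

We will compare $\nu$ with its value in minors that have no loops or coloops. By (F3), an unexposed pair of $M$ can become exposed only if every triangle and triad meeting it loses an element.

### Step 1. No series pair meets a triangle. Dually, no parallel pair meets a triad.

Suppose that a series pair $\{f,g\}$ meets a triangle. The triangle then has the form $\{e,f,g\}$. Let $X$ be the parallel class of $e$. Every triangle meeting $\{f,g\}$ lies in $X\cup\{f,g\}$. The only pairs meeting this set are $\{f,g\}$ and possibly $X$.

Put $L=M/f$ and $K=M\backslash\{f,g\}$. Then $L$ is obtained from $K$ by adding $g$ parallel to $e$. Since $M$ is not itself a triangle, $K$ and $L$ are connected and have no loops or coloops. Let $p=\tau(K/e)/\tau(K)$. Deletion–contraction and the dual of Lemma 4(a) give
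$$\alpha(M)=3\alpha(L)=3\alpha(K),\qquad \alpha^*(M)=\alpha^*(L)\ge2\alpha^*(K),$$
$$\tau(L)=(1+p)\tau(K),\qquad\tau(M)=(2+p)\tau(K).$$
Hence
$$R(M)\ge\frac6{(2+p)^2}R(K),\qquad R(M)=3\Big(\frac{1+p}{2+p}\Big)^2R(L). \tag{6}$$

The only possible new pair of $L$ is $X+g$. In any triad of $M$, the element $f$ can be replaced by $g$. Thus $\nu(L)\le\nu+1$, and $\nu(L)\le\nu$ if $|X|=2$.

Suppose that $p<\frac12$. Then $e$ has no series mate in $K$, since an element of a two-element cocircuit lies in at least half of the bases. Cocircuits of $K$ avoiding $e$ are cocircuits of $M$, so $K$ has no new pair. A triad of $M$ meeting $\{f,g\}$ would have the form $\{e,f,h\}$ or $\{e,g,h\}$ and would put $e,h$ in series in $K$, so there is none. Thus, when $p<\frac12$, we have $\nu(K)\le\nu+1$, and $\nu(K)\le\nu$ if $|X|\ne2$.

Now use (6) as follows.

| Case | Minor | Its factor in (6) is at least | Its number of exposed pairs is at most |
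|---|---|---|---|
| $\lvert X\rvert\ne2,\ p\le\sqrt6-2$ | $K$ | $1$ | $\nu$ |
| $\lvert X\rvert\ne2,\ p>\sqrt6-2$ | $L$ | $\frac72-\sqrt6>\frac{21}{20}$ | $\nu+1$ |
| $\lvert X\rvert=2,\ p\le\frac38$ | $K$ | $\frac{384}{361}>\frac{21}{20}$ | $\nu+1$ |
| $\lvert X\rvert=2,\ p>\frac38$ | $L$ | $\frac{363}{361}$ | $\nu$ |

In every case minimality gives $R(M)\ge c^\nu$, a contradiction.

### Step 2. No parallel pair meets a triangle. Dually, no series pair meets a triad.

Suppose that a parallel pair $X=\{e,e'\}$ meets a triangle. By Step 1 and (F1), $X$ meets no cocircuit of size at most three. So the minors
$$M'=M\backslash e',\qquad M_0=M'\backslash e,\qquad M_1=M'/e$$
have no loops or coloops. Subscripts $0$ and $1$ will denote the parameters of $M_0$ and $M_1$. We have
$$\alpha(M)=\alpha(M')=\alpha_0+\alpha_1,\qquad \alpha^*(M)=\alpha^*(M')+2\alpha_1^*=\alpha_0^*+3\alpha_1^*,$$
$$\tau(M)=\tau(M')+\tau_1=\tau_0+2\tau_1.$$

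Let $t=t(e)\ge1$ and $t^*=t^*(e)$, both computed in $M'$. Let $s\le t$ count the lines through $e$ whose other two parallel classes are singletons.

The matroid $M'$ has no new pairs, and $e$ can replace $e'$ in any triangle. So $\nu(M')\le\nu$. The matroid $M_1$ has at most $s$ new pairs. By Step 1, any pair other than $X$ that meets a line through $e$ is a parallel pair, and it is absorbed into a larger class of $M_1$. So $\nu(M_1)\le\nu+s$.

Put $p=\tau_1/\tau(M')$. The dual of Lemma 4(a) gives $\Pi(M)\ge2\Pi(M')$. If $p\le\frac25$, then $(1+p)^2<2$, so $R(M)\ge R(M')\ge c^\nu$. Hence $p>\frac25$, and $t\le2$ by Lemma 4(c). By Lemma 4(a),
$$\Pi(M)\ge\Pi(M')+2(t+2)\Pi_1\ge c^\nu\tau(M')^2\big(1+2(t+2)c^sp^2\big).$$
Unless $t=s=1$, we have $2(t+2)c^s\ge6$. Then $1+6p^2\ge(1+p)^2$ gives a contradiction.

So $t=s=1$. The two other elements of the unique line through $e$ belong to no pair, and no triad of $M$ meets $X$. Hence $\nu(M_0)\le\nu+t^*$, where $t^*\le2$ by (F2).

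Put $x=\alpha_1/\alpha_0$ and $y=\alpha_1^*/\alpha_0^*$, so that $\Pi_1=xy\,\Pi_0$. Lemma 4(a) and its dual give $x\le\frac12$ and $y\ge1+t^*$. The quantity
$$\frac{\Pi(M)-7\Pi_1}{\Pi_0}=1+x+(3-4x)y$$
is therefore at least $\frac52$ if $t^*=0$, and at least $\frac72$ otherwise. Since $\frac72c^2>\frac52$ and $7c=\frac{20}3$, in both cases
$$\Pi(M)\ge c^\nu\left(\tfrac52\tau_0^2+\tfrac{20}3\tau_1^2\right)\ge c^\nu(\tau_0+2\tau_1)^2.$$
The last step is Cauchy–Schwarz, using $\frac25+4\cdot\frac3{20}=1$. This is again a contradiction.

### Step 3. Every element has a parallel or series mate.

By Steps 1 and 2, every pair of $M$ is exposed. Suppose that $e$ has no mate. Then $M_0=M\backslash e$ and $M_1=M/e$ have no loops or coloops. With $t=t(e)$ and $t^*=t^*(e)$, counting all pairs of these minors gives
$$\nu(M_0)\le\nu+t^*,\qquad\nu(M_1)\le\nu+t.$$
Define $x$ and $y$ as in Step 2. Then $\Pi(M)=(1+x)(1+y)\Pi_0$ and $\tau(M)=\tau_0+\tau_1$. By Lemma 4(a) and its dual,
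$$x\le\frac1{1+\min(t,2)},\qquad y\ge1+\min(t^*,2).$$
If $b_0,b_1>0$ satisfy $(1+x)(1+y)\ge b_0+b_1xy$, then
$$\Pi(M)\ge c^\nu\big(b_0c^{t^*}\tau_0^2+b_1c^t\tau_1^2\big). \tag{7}$$
By Cauchy–Schwarz, this gives a contradiction whenever $\Sigma=c^{-t^*}/b_0+c^{-t}/b_1$ is at most $1$.

By (F2) and duality, we may assume that $t,t^*\in\{1,2\}$ or that $t^*=0$. Choose $(b_0,b_1)$ as follows.

| Case | $x\le$ | $y\ge$ | $(b_0,b_1)$ | $\Sigma\le$ |
|---|---|---|---|---|
| $t,t^*\in\{1,2\}$ | $1/2$ | $2$ | $(9/4,\ 9/4)$ | $0.98$ |
| $t^*=0,\ t=0$ | $1$ | $1$ | $(2,\ 2)$ | $1$ |
| $t^*=0,\ t=1$ | $1/2$ | $1$ | $(7/4,\ 5/2)$ | $0.992$ |
| $t^*=0,\ t\in\{2,3\}$ | $1/3$ | $1$ | $(5/3,\ 3)$ | $0.986$ |

In each row, $(1+x)(1+y)-b_1xy$ is nondecreasing in $y$. At the least allowed $y$ it is nonincreasing in $x$, and it equals $b_0$ at the largest allowed $x$. So these choices are valid.

There remains the case $t^*=0$, $t\ge4$. Take $b_0=b_1=2$ in (7), and put $p=\tau_1/\tau(M)$. Then
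$$c^{-\nu}R(M)\ge2(1-p)^2+2c^tp^2,$$
and $p\le2/(t+2)$ by Lemma 4(c). If $t\ge5$, the first term is at least $50/49$. If $t=4$, then $p\le\frac13$ and $2c^4>1$, so the sum is at least $2(1-p)^2+p^2=1+(1-p)(1-3p)\ge1$. This completes Step 3.

Proposition 8 now applies to $M$ with $n_2=\nu$. It gives $R(M)\ge c^\nu$, the final contradiction. ∎

## 7. Consequences and limits

**Proof of Corollary 2.** We check that $\nu=0$. In case 1 there are no pairs, and case 2 is immediate. In case 3, each block either has two vertices or has every edge in a triangle.

In case 4, the graph is a single block, since a cut vertex in a bridgeless graph has degree at least four. A cycle has no exposed pair. In any other such block, every parallel or series pair has an edge at a vertex of degree three, and the edges at that vertex form a triad. ∎

**Proof of Theorem 3.** Let $M=M(G)$ have $m$ elements and rank $r$, and write $\nu=\nu(M)$. Fix an ordering of the elements. Whitney's broken-circuit theorem states that
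$$T_M(x,0)=\sum_S(x-1)^{r-|S|},$$
where $S$ runs over the sets containing no broken circuit. This family is closed under taking subsets, and only one element of each parallel class occurs in its members.

For $x\ge2$, choose $S$ with probability proportional to its term. Each element then lies in $S$ with probability at most $1/x$. If $M$ has $d$ parallel pairs, it follows that
$$\frac{\mathrm d}{\mathrm dx}\log T_M(x,0)=\frac{r-\mathbb E|S|}{x-1}\ge\frac{r-(m-d)/x}{x-1}.$$
Add the dual inequality. Exposed pairs are disjoint, so $m\ge2\nu$, and we obtain
$$\frac{\mathrm d}{\mathrm dx}\log\big(T_M(x,0)T_M(0,x)\big)\ge\frac{m(1-2/x)+\nu/x}{x-1}\ge\nu\Big(\frac3x-\frac1{x-1}\Big).$$
Integrating from $2$ and applying Theorem 1 gives
$$T_M(x,0)\,T_M(0,x)\ge\Big(\frac{20}{21}\cdot\frac{x^3}{8(x-1)}\Big)^{\nu}T_M(1,1)^2 .$$
At $x=2.1$, the expression in parentheses is $9.261/9.24>1$. ∎

Finally, cases 1 and 2 of Corollary 2 do not extend to general matroids. The following example also disproves the conjecture of Knauer, Martínez-Sandoval and Merino [KMM, §1.2] that $1/R$ is bounded on the matroids of girth and cogirth $g$, for each $g\ge3$.

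**Proposition 9.** *For each $g\ge3$ there are matroids of girth and cogirth $g$ with $R$ arbitrarily small. For $g=3$ they can be chosen so that every element lies in a triangle or a triad.*

*Proof.* Let $L$ be the direct sum of $k$ circuits of size $g$. It has $(2^g-1)^k$ independent sets, so for some $r$ at least $(2^g-1)^k/(gk)$ of them have size $r$. Since $L$ has only $g^k$ bases, we have $g<r<r(L)-g$ for large $k$.

Let $M$ be the truncation of $L$ to rank $r$. It has girth $g$ and cogirth greater than $g$. Every circuit of $L$ is a circuit of $M$, so the broken-circuit theorem gives $\alpha(M)\le\alpha(L)=(2^g-2)^k$. Also $\alpha^*(M)\le2^{gk}$. Therefore
$$R(M)\le(gk)^2\Big(1-\frac1{(2^g-1)^2}\Big)^k\longrightarrow0 .$$
The matroids $M\oplus M^*$ have the required properties. ∎
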